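\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Additive inequalities for the hyperbolic metric]{Strong subadditivity of the hyperbolic metric and a Pythagorean form of Solynin's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\lambda_{D_1\cap D_2}+\lambda_{D_1\cup D_2}\le\lambda_{D_1}+\lambda_{D_2}$ holds for the hyperbolic metrics of two domains whose intersection is incompressible in their union, and we find all cases of equality. This confirms a conjecture of He and Tang which arose from a problem of Fuchs. For arbitrary domains we establish a Pythagorean inequality which sharpens Solynin's submultiplicativity theorem and has the optimal order of growth at punctures. We also determine the exact rate at which the quotient in Fuchs's problem can diverge.
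\end{abstract}

\maketitle

\section{Introduction}

Fuchs asked for the least constant $A$ such that the hyperbolic metrics of any two subdomains of a fixed disk satisfy
\begin{equation}\label{eq:fuchs}
\lambda_{D_1\cap D_2}<A\,(\lambda_{D_1}+\lambda_{D_2}),
\end{equation}
see \cite[Problem 7.73]{HL}. Recently He and Tang \cite{HT} showed that no such constant exists in general, and that the threshold is $A=1$ for simply connected domains. They left open whether $A=1$ itself is admissible, and they conjectured \cite[Conjecture 6.1]{HT} the stronger inequality
\begin{equation}\label{eq:HT}
\lambda_{D_1\cap D_2}+\lambda_{D_1\cup D_2}\le\lambda_{D_1}+\lambda_{D_2}
\end{equation}
for simply connected $D_1,D_2\subsetneq\C$ with hyperbolic union. In this paper we prove their conjecture, and we study what replaces it when the topology is unrestricted.

Two lines of earlier work are relevant. The first concerns capacities. The hyperbolic density of a simply connected domain is the logarithmic capacity of a continuum, and the result of He and Tang for such domains rests on a subadditivity theorem which goes back to Schiffer \cite{Sch}. Very recently, analytic capacity was shown to be strongly subadditive \cite{AC}. This gives (\ref{eq:HT}) with the Carath\'eodory metric of $D_1\cup D_2$ in place of its hyperbolic metric, which is a weaker statement whenever the union is multiply connected. Theorem \ref{thm:add} below gives (\ref{eq:HT}) itself, on any Riemann surface and with the cases of equality. Neither domain needs to be simply connected.

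The second line concerns arbitrary domains. Here the basic result is Solynin's inequality
\begin{equation}\label{eq:sol}
\lambda_{D_1\cap D_2}\,\lambda_{D_1\cup D_2}\le\lambda_{D_1}\,\lambda_{D_2},
\end{equation}
see \cite{Sol99}. Kraus and Roth \cite{KR} gave a direct proof and settled the case of equality. Theorem \ref{thm:pyth} strictly improves (\ref{eq:sol}) for every pair of domains that are not nested. Its proof is a comparison argument for the curvature equation, in which the unknown is measured against the metric of the punctured disk. Theorems \ref{thm:punct} and \ref{thm:log} give the limits of such estimates.

Section \ref{sec:results} contains the statements and Section \ref{sec:prelim} the known facts that we use. The proofs occupy Section \ref{sec:proofs}, and Section \ref{sec:questions} raises some further problems.

\section{Results}\label{sec:results}

Let $\Omega$ be a hyperbolic Riemann surface, that is, one covered by the unit disk $\D$. Its hyperbolic metric $\lambda_\Omega(z)\,|dz|$ is normalized to have curvature $-4$, so that $\lambda_\D(z)=1/(1-|z|^2)$. Throughout, $D_1$ and $D_2$ are subdomains of $\Omega$, and $D$ is a connected component of $D_1\cap D_2$. We call $D$ \emph{incompressible} in $\Omega$ if the induced map $\pi_1(D)\to\pi_1(\Omega)$ is injective. This is the case, for instance, if $D$ is simply connected.

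\begin{theorem}[Strong subadditivity]\label{thm:add}
Suppose that $\Omega=D_1\cup D_2$ and that $D$ is incompressible in $\Omega$. Then
\begin{equation}\label{eq:add}
\lambda_D(z)+\lambda_\Omega(z)\le\lambda_{D_1}(z)+\lambda_{D_2}(z)\qquad(z\in D).
\end{equation}
Equality holds at $z$ if and only if one of the following occurs:
\begin{itemize}
\item[(a)] one of the domains $D_1,D_2$ contains the other;
\item[(b)] a conformal map of $\Omega$ onto $\D$ takes $z$ to $0$, $D_1$ onto $\D\setminus[\alpha_1,1)$ and $D_2$ onto $\D\setminus(-1,-\alpha_2]$, for some $\alpha_1,\alpha_2\in(0,1)$.
\end{itemize}
\end{theorem}

Every component of the intersection of two simply connected plane domains is simply connected. Since $\lambda_\Omega>0$, we obtain the following.

\begin{corollary}\label{cor:HT}
The conjecture of He and Tang is true. In particular, $A=1$ is the least constant in (\ref{eq:fuchs}) for simply connected domains, and the supremum of $\lambda_{D_1\cap D_2}/(\lambda_{D_1}+\lambda_{D_2})$ over such domains is not attained.
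\end{corollary}

\begin{remark}[Relation to earlier work]
The second assertion of Corollary \ref{cor:HT} can also be read off from \cite{AC}. We deduce Theorem \ref{thm:add} by lifting to the universal cover of $\Omega$ and discarding part of the boundary. This leads to an inequality for two continua, Proposition \ref{prop:cont}, which is again a special case of \cite{AC}. We prove it separately because we need its cases of equality. A symmetric pair of slits as in (b) was observed to give equality in \cite[Remark 6.2]{HT}.
\end{remark}

\begin{remark}
Inequality (\ref{eq:add}) implies (\ref{eq:sol}), because
$(\lambda_{D_1}-\lambda_\Omega)(\lambda_{D_2}-\lambda_\Omega)\ge0$.
Case (b) and strict convexity show that $\lambda$ cannot be replaced in (\ref{eq:add}) by $\lambda^p$ for any $p>1$.
\end{remark}

We now drop all topological assumptions. For a subdomain $G$ of $\Omega$ define $s_G:G\to[0,\infty)$ by
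\begin{equation}\label{eq:defs}
\frac{\lambda_G}{\lambda_\Omega}=\frac{\sinh s_G}{s_G},
\end{equation}
with $s_\Omega\equiv0$. The model case is $\Omega=\D$ and $G=\D\setminus\{0\}$, where $s_G(z)=\log(1/|z|)$.

\begin{theorem}[Pythagorean inequality]\label{thm:pyth}
For arbitrary subdomains $D_1,D_2$ of a hyperbolic Riemann surface $\Omega$,
\begin{equation}\label{eq:pyth}
s_D^2\le s_{D_1}^2+s_{D_2}^2\qquad\text{on } D.
\end{equation}
The inequality is strict at every point unless $D_1=\Omega$ or $D_2=\Omega$.
\end{theorem}

\begin{remark}[Comparison with Solynin's inequality]
The function
\begin{equation}\label{eq:ell}
\ell(x):=\log\frac{\sinh\sqrt x}{\sqrt x}=\sum_{n=1}^\infty\log\Big(1+\frac{x}{\pi^2n^2}\Big)\qquad(x\ge0)
\end{equation}
is increasing and strictly concave, and $\ell(0)=0$. Take $\Omega=D_1\cup D_2$ and put $x=s_{D_1}^2$, $y=s_{D_2}^2$. Then (\ref{eq:sol}) bounds $\log(\lambda_D/\lambda_\Omega)$ by $\ell(x)+\ell(y)$, whereas (\ref{eq:pyth}) bounds it by $\ell(x+y)$. The second bound is smaller whenever $x,y>0$.

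By induction, (\ref{eq:pyth}) extends to finitely many domains. For example, if $a_1,\dots,a_n\in\D\setminus\{0\}$, then
$$\lambda_{\D\setminus\{a_1,\dots,a_n\}}(0)\le\frac{\sinh\sigma}{\sigma},\qquad\sigma^2=\sum_{j=1}^n\log^2|a_j|.$$
\end{remark}

Write $u_G:=\log(\lambda_G/\lambda_\Omega)$. The inequalities (\ref{eq:sol}), (\ref{eq:pyth}) and (\ref{eq:add}) all have the form
\begin{equation}\label{eq:Phi}
\Phi(u_D)\le\Phi(u_{D_1})+\Phi(u_{D_2}),
\end{equation}
with $\Phi(u)=u$, $\Phi(u)=\ell^{-1}(u)$ and $\Phi(u)=e^u-1$, respectively. Note that $\ell^{-1}(u)\sim u^2$ as $u\to\infty$. The next result shows that Theorem \ref{thm:add} needs a topological hypothesis, and that the growth of $\Phi$ in Theorem \ref{thm:pyth} is of the largest possible order.

\begin{theorem}[Sharpness at punctures]\label{thm:punct}
\begin{itemize}
\item[(a)] Let $\Omega=D_1\cup D_2\subset\C$ and $D_1\not\subset D_2$. Suppose that $0\in D_2$ is an isolated boundary point of $D_1$, and that $D$ is the component containing a punctured neighborhood of $0$. Then
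$$\lambda_D(z)+\lambda_\Omega(z)-\lambda_{D_1}(z)-\lambda_{D_2}(z)\to+\infty\qquad(z\to0).$$
\item[(b)] Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. If (\ref{eq:Phi}) holds whenever $\Omega=D_1\cup D_2=\D$, then $\Phi(u)=O(u^2)$ as $u\to\infty$.
\end{itemize}
\end{theorem}

Finally we return to (\ref{eq:fuchs}) for general domains. For $M\ge2$ let $A(M)$ be the supremum of
$$\frac{\lambda_D(z)}{\lambda_{D_1}(z)+\lambda_{D_2}(z)}$$
over all $\Omega,D_1,D_2$ and $z\in D$ with $\lambda_{D_1}(z)+\lambda_{D_2}(z)\le M\lambda_\Omega(z)$. It is finite by (\ref{eq:sol}).

\begin{theorem}[The rate of divergence in Fuchs's problem]\label{thm:log}
$$\lim_{M\to\infty}\frac{A(M)}{\log M}=m:=\frac{4\pi^2}{\Gamma(1/4)^4}=0.2284\ldots$$
The limit is the same if $\Omega$ is required to be a disk.
\end{theorem}

The lower bound here comes from the counterexample of He and Tang. Thus their example is asymptotically extremal.

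\section{Preliminaries}\label{sec:prelim}

General references are \cite{BM} for the hyperbolic metric, \cite{Pom} for conformal maps and \cite{Ran} for potential theory.

A smooth conformal metric $\rho(z)\,|dz|$ has curvature $-\Delta\log\rho/\rho^2$. Holomorphic coverings are local isometries of hyperbolic metrics. If $G\subsetneq\Omega$, then $\lambda_G>\lambda_\Omega$ on $G$. If domains $G_n$ increase to a hyperbolic domain $G$, then $\lambda_{G_n}\to\lambda_G$. We also need three further facts about a hyperbolic surface $G$.
\begin{itemize}
\item[(H1)] (Yau's Schwarz lemma \cite{Yau}.) If $\rho\,|dz|$ is a complete conformal metric on $G$ with $\Delta\log\rho\le4\rho^2$, then $\rho\ge\lambda_G$.
\item[(H2)] If $G\subset\C$ has an isolated boundary point at $0$, then
$$\lambda_G(z)\sim\frac1{2|z|\log(1/|z|)}\qquad(z\to0).$$
\item[(H3)] (Hopf lemma at a puncture \cite[Corollary 4.3]{BKR}.) If $G$ is as in (H2) and $\rho\,|dz|$ is a metric on $G$ with curvature $\le-4$ and $\rho\not\equiv\lambda_G$, then there is $c>0$ such that, near $0$,
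$$\log\frac{\lambda_G(z)}{\rho(z)}\ge\frac{c}{\log(1/|z|)}.$$
\end{itemize}

Given $z\in D$, let $\Pi:\D\to\Omega$ be a universal covering with $\Pi(0)=z$, and put $K_j:=\D\setminus\Pi^{-1}(D_j)$. Let $U_j$ and $U$ be the components containing $0$ of $\D\setminus K_j$ and of $\D\setminus(K_1\cup K_2)$. The map $\Pi$ restricts to coverings $U_j\to D_j$ and $U\to D$. Hence
\begin{equation}\label{eq:lift}
\lambda_{U_j}(0)=\frac{\lambda_{D_j}(z)}{\lambda_\Omega(z)},\qquad\lambda_U(0)=\frac{\lambda_D(z)}{\lambda_\Omega(z)}.
\end{equation}
The domain $U$ is simply connected exactly when $D$ is incompressible in $\Omega$.

For $0<r\le1$ put $Z_r:=\{|w|\ge r\}\cup\{\infty\}$. Let $X$ be a continuum with $Z_1\subset X\subset\hat\C\setminus\{0\}$. We write $B(X)$ for the component of $\hat\C\setminus X$ containing $0$, which is simply connected, and we set
$$\Lambda(X):=\lambda_{B(X)}(0).$$
By Carath\'eodory's kernel theorem, $\Lambda$ is continuous with respect to the Hausdorff metric. Riemann maps are always normalized to fix $0$ with positive derivative.

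Let $k(w)=w/(1-w)^2$, and let $f$ be univalent in $\D$ with $f(0)=0$ and $f'(0)=1$. The growth theorem says that $|f(w)|\le k(|w|)$, with equality at some $w\ne0$ only for rotations of $k$. Moreover, for $|\eta|=1$ the quotient $|f(r\eta)|/k(r)$ is nonincreasing in $r$, because $|wf'(w)/f(w)|\le(1+|w|)/(1-|w|)$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:add}}

We grow one boundary as a system of slits and compare the resulting rates of change in two nested domains. First variations along an expanding family of continua are compared in a similar way, for analytic capacity, in \cite{Zh}.

The comparison rests on the boundary Schwarz lemma $\phi'(0)|\phi'(\eta)|^2\ge1$ for univalent self-maps of $\D$, see \cite{Sol93,PV}. We need it in a form that survives locally uniform limits. For a univalent $\phi:\D\to\D$ with $\phi(0)=0$ and $\phi'(0)>0$, set
$$\theta(\phi):=\frac{k\big(\max_{|w|=1/2}|\phi(w)|\big)}{2\phi'(0)}.$$
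A \emph{slit disk in direction $\xi\in\partial\D$} is a domain $\D\setminus[\alpha,1)\xi$ with $0<\alpha\le1$. This includes $\D$ itself.

\begin{lemma}\label{lem:schwarz}
\begin{itemize}
\item[(a)] We have $\theta(\phi)\le1$. If $\theta(\phi)=1$, then $\phi(\D)$ is a slit disk.
\item[(b)] Suppose that $\phi$ extends holomorphically to $\eta\in\partial\D$ and that $\xi:=\phi(\eta)\in\partial\D$. Then
$$\frac1{\phi'(0)|\phi'(\eta)|^2}\le\theta(\phi).$$
If the left side equals $1$, then $\phi(\D)$ is a slit disk in direction $-\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\xi|=1$ the function $f_\xi:=\xi\,k(\bar\xi\phi)/\phi'(0)$ is univalent and normalized. Suppose that $|f_\xi(w)|=k(|w|)$ for some $w\neq0$. Then the complement of $k(\bar\xi\phi(\D))$ is a radial ray. This ray contains $(-\infty,-1/4]$, so $\phi(\D)$ is a slit disk in direction $-\xi$.

For (a), let $w_0$ maximize $|\phi|$ on $|w|=1/2$, and take $\xi=\phi(w_0)/|\phi(w_0)|$. Since $k(1/2)=2$, we have $\theta(\phi)=|f_\xi(w_0)|/k(1/2)$, and the growth theorem applies.

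For (b), monotonicity and $|k(w)|\le k(|w|)$ give
$$\frac1{\phi'(0)|\phi'(\eta)|^2}=\lim_{r\to1}\frac{|f_\xi(r\eta)|}{k(r)}\le\frac{|f_\xi(\eta/2)|}{k(1/2)}\le\theta(\phi)\le1.$$
If the left side is $1$, the first paragraph applies with $w=\eta/2$.
\end{proof}

The next lemma is a familiar transformation rule of Loewner theory, cf.~\cite[Chapter 4]{Law}. We give a short proof.

\begin{lemma}\label{lem:incr}
Let $\phi$ be the Riemann map onto a simply connected domain $C\subset\D$ containing $0$. Suppose that $V\cap\D\subset C$ for a neighborhood $V$ of some $\xi\in\partial\D$. Then $\phi^{-1}$ extends conformally to $\xi$. Put $\eta:=\phi^{-1}(\xi)$, and let $E\subset\D$ be a Jordan slit issuing from $\xi$. As $E$ shrinks to $\xi$,
$$\frac{\lambda_{C\setminus E}(0)-\lambda_C(0)}{\lambda_{\D\setminus E}(0)-1}\longrightarrow\frac1{\phi'(0)|\phi'(\eta)|^2}.$$
\end{lemma}

\begin{proof}
The map $\psi=\phi^{-1}$ extends by reflection. Put $\tau=|\psi'(\xi)|$. The Green function of $\D$ is $g=\frac12\log(1+q)$, where
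$$q(w,w')=\frac{(1-|w|^2)(1-|w'|^2)}{|w-w'|^2},$$
and that of $C$ is $g_C(w,w')=g(\psi(w),\psi(w'))$. As $w,w'\to\xi$, both $(1-|\psi(w)|^2)/(1-|w|^2)$ and $|\psi(w)-\psi(w')|/|w-w'|$ tend to $\tau$. So $q(\psi(w),\psi(w'))/q(w,w')\to1$. For $a>0$ the quotient $\log(1+aq)/\log(1+q)$ lies between $1$ and $a$. Therefore
\begin{equation}\label{eq:green}
\frac{g_C(w,w')}{g(w,w')}\to1,\qquad\frac{g_C(w,0)}{g(w,0)}\to\tau\qquad(w,w'\to\xi).
\end{equation}

Let $\omega$ and $\omega_C$ be the restrictions to $E$ of the harmonic measures at $0$ of $\D\setminus E$ and $C\setminus E$. Extending $g_{C\setminus E}(\cdot,0)$ by zero on $E$, we have the Riesz representation
$$g_C(w,0)-g_{C\setminus E}(w,0)=\int g_C(w,\cdot)\,d\omega_C\qquad(w\in C\setminus\{0\}).$$
Hence $g_C(w,0)=\int g_C(w,\cdot)\,d\omega_C$ for $w\in E$. Letting $w\to0$ gives
$$T_C:=\log\frac{\lambda_{C\setminus E}(0)}{\lambda_C(0)}=\int g_C(\cdot,0)\,d\omega_C.$$
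The same formulas hold for $\D$, with $g$, $\omega$ and $T:=\log\lambda_{\D\setminus E}(0)$. By (\ref{eq:green}),
\begin{align*}
T_C&\sim\tau\int g(\cdot,0)\,d\omega_C=\tau\iint g\,d\omega\,d\omega_C\\
&\sim\tau\iint g_C\,d\omega_C\,d\omega=\tau\int g_C(\cdot,0)\,d\omega\sim\tau^2\,T.
\end{align*}
Since $T\to0$, $\lambda_C(0)=1/\phi'(0)$ and $\tau=1/|\phi'(\eta)|$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cont}
Let $X,Y\subset\hat\C\setminus\{0\}$ be continua with $X\cap Y=Z_1$ and $X\ne Z_1\ne Y$. Then
\begin{equation}\label{eq:cont}
\Lambda(X\cup Y)+1\le\Lambda(X)+\Lambda(Y).
\end{equation}
If equality holds, then $B(X)$ and $B(Y)$ are slit disks in opposite directions.
\end{proposition}

\begin{proof}
For a simply connected domain $B\subset\D$ containing $0$, let $\psi_B:B\to\D$ be the inverse Riemann map. Let $C(B)$ be the component of $B\setminus X$ containing $0$. It is simply connected. Let $\phi_B$ be the Riemann map onto $\psi_B(C(B))$.

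\emph{Step 1: growing slits.} Start with $P_0=Z_r$ and attach finitely many line segments, none containing $0$, one after another. Each is traced from an endpoint on the set already built, and its interior is disjoint from that set and from $X$. This gives a continuous increasing family of continua $P_t$, $0\le t\le t^*$, which we call a \emph{polygonal family}. Put
$$B_t:=B(P_t),\qquad b(t):=\Lambda(P_t),\qquad c(t):=\Lambda(X\cup P_t)=\lambda_{C(B_t)}(0).$$
The functions $b$ and $c$ are continuous and nondecreasing. We claim that, for $t_1<t_2$,
\begin{equation}\label{eq:claim}
c(t_2)-c(t_1)\le\Big(\sup_{t_1\le t\le t_2}\theta(\phi_{B_t})\Big)\,\big(b(t_2)-b(t_1)\big).
\end{equation}

For all but finitely many $t$, the growing tip is an interior point of one of the segments. Fix such a $t$. Choose a small disk $W$ about the tip which misses $X\cup\{0\}$ and meets $P_t$ in a radius. The set $W\setminus P_t$ is connected, so it is either disjoint from $C(B_t)$ or contained in it.

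In the first case $c(t')=c(t)$ for $t'>t$ close to $t$. In the second case, small circles about the tip define a prime end of $B_t$, which $\psi_{B_t}$ sends to a point $\xi\in\partial\D$. The set $\psi_{B_t}(W\setminus P_t)$ contains all points of $\D$ near $\xi$, and $\psi_{B_t}(P_{t'}\setminus P_t)$ is a slit which shrinks to $\xi$ as $t'\downarrow t$. Conformal invariance and Lemmas \ref{lem:incr} and \ref{lem:schwarz}(b) give
$$\lim_{t'\downarrow t}\frac{c(t')-c(t)}{b(t')-b(t)}\le\theta(\phi_{B_t}).$$

Now let $\Theta$ exceed the supremum in (\ref{eq:claim}). In both cases $(\Theta b-c)(t')\ge(\Theta b-c)(t)$ for $t'>t$ close to $t$. A continuous function with this property at all but finitely many points is nondecreasing. This proves (\ref{eq:claim}).

\emph{Step 2: the inequality.} Fix $r<1$ so that $Y$ meets $r\D$. Let $\delta>0$ be smaller than the distance between the disjoint compact sets $Y\cap\overline{r\D}$ and $(X\cap\overline{r\D})\cup\{0\}$. Choose a finite $\delta$-dense subset of $Y\cap r\D$. Since $Y\cup Z_r$ is connected, each of these points can be joined to $Z_r$ by a finite chain in $Y\cup Z_r$ with steps shorter than $\delta$. We stop each chain at its first point in $Z_r$ and connect consecutive points by segments. Inside $r\D$ these segments miss $X\cup\{0\}$.

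We attach the segments starting from $Z_r$, subdividing them and omitting the parts already present. The result is a polygonal family, and $P_{t^*}\to Y\cup Z_r$ as $\delta\to0$. By (\ref{eq:claim}) and Lemma \ref{lem:schwarz}(a),
\begin{equation}\label{eq:approx}
\Lambda(X\cup P_{t^*})-\Lambda(X\cup Z_r)\le\Lambda(P_{t^*})-1/r.
\end{equation}
Letting $\delta\to0$ and then $r\to1$ gives (\ref{eq:cont}).

\emph{Step 3: equality.} Suppose that $B(X)$ is not a slit disk. Its Riemann map $f$ then has $\theta(f)<1$. We claim that there are $\eps>0$ and $\theta_0<1$ such that
$$\theta(\phi_B)\le\theta_0\quad\text{whenever}\quad\lambda_B(0)\le1+\eps.$$
Indeed, let $\lambda_{B_n}(0)\to1$. By the Schwarz lemma, $\psi_{B_n}^{-1}$ tends to the identity. So every compact subset of $\D$ eventually lies in $B_n$, and $\psi_{B_n}$ tends to the identity as well. Likewise every compact subset of $B(X)$ eventually lies in $C(B_n)\subset B(X)$. By the kernel theorem $\phi_{B_n}\to f$ locally uniformly, and so $\theta(\phi_{B_n})\to\theta(f)$. This proves the claim.

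Since $\Lambda(Y)>1$, we may assume that $1+\eps<\Lambda(Y)$. For $r$ close to $1$ and small $\delta$, there is a time $t_1$ with $b(t_1)=1+\eps$. Applying (\ref{eq:claim}) on $[0,t_1]$ and on $[t_1,t^*]$ improves (\ref{eq:approx}) by $(1-\theta_0)(1+\eps-1/r)$. In the limit, (\ref{eq:cont}) is improved by $(1-\theta_0)\eps>0$.

Hence equality in (\ref{eq:cont}) forces $B(X)$, and by symmetry $B(Y)$, to be a slit disk. Then $X\cap\D$ and $Y\cap\D$ are the slits themselves. They are disjoint, so their directions differ. Let $\xi$ be the direction of $Y$, and let $P_t$ trace this slit starting from $Z_1$. By (\ref{eq:claim}) the function $b-c$ is nondecreasing, and equality in (\ref{eq:cont}) makes it constant. So the limit in Lemma \ref{lem:incr}, for $C=B(X)$ and this $\xi$, equals $1$. By Lemma \ref{lem:schwarz}(b), $B(X)$ is a slit disk in direction $-\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
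We use the notation of (\ref{eq:lift}) and have to show that
\begin{equation}\label{eq:goal}
\lambda_U(0)+1\le\lambda_{U_1}(0)+\lambda_{U_2}(0).
\end{equation}
The sets $K_1$ and $K_2$ are relatively closed in $\D$, and they are disjoint because $\Omega=D_1\cup D_2$. Also $\partial U\cap\D\subset K_1\cup K_2$.

If $\partial U$ misses $K_2$, then $U=U_1$. In this case (\ref{eq:goal}) reads $1\le\lambda_{U_2}(0)$, with equality only if $D_2=\Omega$. The case that $\partial U$ misses $K_1$ is symmetric.

Suppose that $\partial U$ meets both $K_1$ and $K_2$. Since $D$ is incompressible, $U$ is simply connected and $\partial U$ is connected. Thus $\partial U$ cannot lie in $K_1\cup K_2$, and it meets $\partial\D$. Consider the closed sets
$$X:=Z_1\cup(\partial U\cap K_1),\qquad Y:=Z_1\cup(\partial U\cap K_2).$$
Their union $Z_1\cup\partial U$ and their intersection $Z_1$ are connected, so $X$ and $Y$ are continua. We have $B(X\cup Y)=U$, $U_1\subset B(X)$ and $U_2\subset B(Y)$. Proposition \ref{prop:cont} and domain monotonicity now give (\ref{eq:goal}).

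If equality holds, then $U_1=B(X)$ and $U_2=B(Y)$ are slit disks in opposite directions. After a rotation, $K_1=[\alpha_1,1)$ and $K_2=(-1,-\alpha_2]$. Every deck transformation of $\Pi$ maps $K_1$ onto itself. It therefore fixes $\alpha_1$ and is the identity. So $\Pi$ is conformal, and (b) holds.

Conversely, equality is clear in case (a). For $0<\alpha_1,\alpha_2\le1$, the map $w\mapsto w+1/w$ shows that $\D\setminus\big((-1,-\alpha_2]\cup[\alpha_1,1)\big)$ has hyperbolic density
$$\tfrac14\big(\alpha_1+1/\alpha_1+\alpha_2+1/\alpha_2\big)$$
at the origin. This gives equality in case (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:pyth}}

We show that the metric defined by the right side of (\ref{eq:pyth}) is a supersolution of the curvature equation. This requires a gradient bound for $s_G$. The bound is really a statement about locally univalent self-maps of $\D$, and to the best of our knowledge it goes back to Yamada \cite{Yam}. We include a proof.

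\begin{lemma}\label{lem:grad}
If $G\subsetneq\Omega$, then $|\nabla s_G|\le2s_G\lambda_G=2\sinh(s_G)\,\lambda_\Omega$.
\end{lemma}

\begin{proof}
Pull everything back by a universal covering of $G$. Then $\lambda_G$ becomes $\lambda:=\lambda_\D$, and $\lambda_\Omega$ becomes a metric $\rho<\lambda$ of curvature $-4$ on $\D$. With $\lambda/\rho=\sinh s/s$ we must show that
$$N:=\frac{|\nabla s|^2}{4s^2\lambda^2}\le1.$$
Replacing $\rho(w)$ by $r\rho(rw)$ and letting $r\to1$ afterwards, we may assume that $\rho$ is smooth and positive on $\overline\D$.

Put $L(s)=\coth s-1/s$ and $u=\log(\lambda/\rho)$, so that $\nabla u=L(s)\nabla s$. Near $\partial\D$ we have $s\to\infty$ and $|\nabla u|=O(\lambda)$, so $N\to0$. If the lemma fails, $N$ therefore has an interior maximum greater than $1$.

We have $\Delta u=4(\lambda^2-\rho^2)=4\lambda^2s^2L'(s)$. Where $N>0$, this becomes
$$\Delta s=-\beta(s)\,J\,|\nabla s|^2,\qquad\beta:=L'/L,\quad J:=1-1/N.$$
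Here $\beta>0$ and $\beta'<0$. Indeed $L,L'>0$, and $L''<0$ is Lazarevi\'c's inequality $(\sinh s/s)^3>\cosh s$.

In the plane, $\Delta\log|\nabla s|=\operatorname{div}\big(\Delta s\,\nabla s/|\nabla s|^2\big)$. At the maximum point $\nabla J=0$ and $J>0$, and we find
\begin{align*}
\Delta\log|\nabla s|&=(-\beta'J+\beta^2J^2)\,|\nabla s|^2,\\
\Delta\log s&=-(\beta J/s+1/s^2)\,|\nabla s|^2,\\
\Delta\log\lambda&=4\lambda^2=(1-J)\,|\nabla s|^2/s^2.
\end{align*}
Consequently
$$\tfrac12\Delta\log N=J\,|\nabla s|^2\big(-\beta'+\beta^2J+\beta/s+1/s^2\big)>0,$$
which is impossible at a maximum.
\end{proof}

With $\ell$ as in (\ref{eq:ell}), define for $x>0$
$$h:=e^{2\ell},\qquad q:=2x\ell'=\sqrt x\coth\sqrt x-1,\qquad\nu:=-\frac{2\ell''}{\ell'},\qquad\mu:=1-x\nu.$$
Since $\ell'(x)=\sum_n(x+\pi^2n^2)^{-1}$, the Cauchy--Schwarz inequality gives $\ell'\ell'''\ge(\ell'')^2$. Thus $\nu$ is positive and nonincreasing. Differentiating the two expressions for $q$ gives $2xq'=q(1+\mu)$ and $2xq'=q+1-1/h$. Hence
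\begin{equation}\label{eq:qmu}
q\mu=1-1/h,
\end{equation}
and in particular $0<\mu<1$.

\begin{lemma}\label{lem:alg}
Let $x,y>0$ and $t=x+y$. Let $P,R\in\R^2$ satisfy $|P|\le x\sqrt{h(x)}$ and $|R|\le y\sqrt{h(y)}$. Then
$$x\mu(x)h(x)+\nu(x)|P|^2+y\mu(y)h(y)+\nu(y)|R|^2<t\mu(t)h(t)+\nu(t)|P+R|^2.$$
\end{lemma}

\begin{proof}
Put $a=\sqrt{h(x)}$ and $b=\sqrt{h(y)}$. In this proof $h,q,\mu,\nu$ without an argument are evaluated at $t$. Subtract $\nu|P+R|^2$ from the left side. Since $\nu(x),\nu(y)\ge\nu>0$, the result is largest when $P$ and $R$ have maximal length and opposite directions. It then equals
$$xa^2(1-x\nu)+yb^2(1-y\nu)+2\nu xyab=\mu(xa^2+yb^2)+\nu xy(a+b)^2.$$
So it suffices to prove that
\begin{equation}\label{eq:alg1}
\frac{h-a^2}{y}+\frac{h-b^2}{x}>\frac\nu\mu\,(a+b)^2.
\end{equation}

By strict concavity of $\ell$, we have $h>a^2e^{qy/t}$ and $h>b^2e^{qx/t}$. The function $\chi(v)=v/(e^v-1)$ is convex, and $\chi(0)=1$. By the Cauchy--Schwarz inequality, the left side of (\ref{eq:alg1}) is larger than
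$$\frac qt\Big(\frac{a^2}{\chi(qy/t)}+\frac{b^2}{\chi(qx/t)}\Big)\ge\frac qt\,\frac{(a+b)^2}{\chi(qy/t)+\chi(qx/t)}\ge\frac qt\,\frac{(a+b)^2}{1+\chi(q)}.$$
As $t\nu=1-\mu$, it remains to show that
\begin{equation}\label{eq:alg2}
\frac1q+\frac1{e^q-1}\le\frac\mu{1-\mu}.
\end{equation}

Put $E=1-e^{-q}$. Concavity of $\ell$ gives $h\ge e^q$, so $\mu\ge E/q$ by (\ref{eq:qmu}). Adding $1$ to both sides of (\ref{eq:alg2}), we see that it follows from
$$\frac1q+\frac1E\le\frac q{q-E}.$$
This is equivalent to $E^2\ge q^2e^{-q}$, that is, to $2\sinh(q/2)\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pyth}]
If one of the domains is $\Omega$, equality holds. Otherwise $x:=s_{D_1}^2$ and $y:=s_{D_2}^2$ are smooth and positive on $D$. In local coordinates write $\Delta_*=\Delta/(4\lambda_\Omega^2)$ and $\nabla_*=\nabla/(2\lambda_\Omega)$.

For a smooth function $v>0$, put $\rho_v:=e^{\ell(v)}\lambda_\Omega$. By (\ref{eq:qmu}),
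\begin{equation}\label{eq:curv}
\begin{aligned}
\frac{\Delta\log\rho_v-4\rho_v^2}{4\lambda_\Omega^2}&=\Delta_*\big(\ell(v)\big)-\big(h(v)-1\big)\\
&=2\ell'(v)\Big(\tfrac12\Delta_*v-v\mu(v)h(v)-\nu(v)\big|\tfrac12\nabla_*v\big|^2\Big).
\end{aligned}
\end{equation}
This expression vanishes for $v=x$ and $v=y$, because $\rho_x=\lambda_{D_1}$ and $\rho_y=\lambda_{D_2}$. By Lemma \ref{lem:grad}, the vectors $P=\frac12\nabla_*x$ and $R=\frac12\nabla_*y$ satisfy the hypotheses of Lemma \ref{lem:alg}. Hence (\ref{eq:curv}) is negative for $v=x+y$. In other words, $\rho:=\rho_{x+y}$ satisfies
\begin{equation}\label{eq:super}
\Delta\log\rho<4\rho^2\qquad\text{on }D.
\end{equation}

Moreover, $\rho\ge\max\{\lambda_{D_1},\lambda_{D_2}\}$. A path in $D$ of finite $\rho$-length therefore converges both in $D_1$ and in $D_2$, and hence in $D$. So $\rho\,|dz|$ is complete, and (H1) gives $\lambda_D\le\rho$. This is (\ref{eq:pyth}).

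At a point of equality, $\log(\rho/\lambda_D)$ would attain its minimum $0$. This would give $\Delta\log\rho\ge4\lambda_D^2=4\rho^2$ there, contrary to (\ref{eq:super}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:punct}}

In (a) we have $D\subsetneq D_1$. Applying (H3) with $G=D$ and $\rho=\lambda_{D_1}$ gives, near $0$,
\begin{equation}\label{eq:hopf}
\log\frac{\lambda_D(z)}{\lambda_{D_1}(z)}\ge\frac c{\log(1/|z|)}.
\end{equation}
Thus $\lambda_D-\lambda_{D_1}\ge c\,\lambda_{D_1}/\log(1/|z|)$, which tends to $+\infty$ by (H2). Since $\lambda_{D_2}$ is bounded near $0$, part (a) follows.

For (b) take $D_1=\D\setminus\{0\}$ and $D_2=\D\setminus\{1/2\}$. As $z\to0$, the function $u_{D_2}$ stays below a constant $C$. The function $u_{D_1}(z)\sim\log(1/|z|)$ takes all large values. By (\ref{eq:hopf}) and (\ref{eq:Phi}) there are $c',v_0>0$ such that
$$\Phi(v+c'/v)\le\Phi(v)+\Phi(C)\qquad(v\ge v_0).$$
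Define $v_{n+1}=v_n+c'/v_n$. Then $v_n^2\ge2c'n$ and $\Phi(v_n)\le\Phi(v_0)+n\Phi(C)$. Since $\Phi$ is nondecreasing, $\Phi(u)=O(u^2)$. \qed

\subsection{Proof of Theorem \ref{thm:log}}

The upper bound reduces to an additive inequality for the twice punctured plane. The monotonicity properties used in its proof are of the kind studied in \cite{Hem,SV}, and we obtain them by reflection, as in \cite{Min}.

\begin{lemma}\label{lem:plane}
For distinct $p_1,p_2\in\C\setminus\{0\}$,
$$\lambda_{\C\setminus\{p_1,p_2\}}(0)\le\frac m2\Big(\frac1{|p_1|}+\frac1{|p_2|}\Big),$$
with equality if $p_2=-p_1$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{\C\setminus\{0,1\}}$. It is classical that $\lambda(-1)=m/2$, see \cite{Hem}. Put $w=p_1/p_2$ and $r=|w|$. The map $z\mapsto(z-p_1)/(z-p_2)$ shows that the left side equals $|1-w|\lambda(w)/|p_2|$. This settles the case $w=-1$. In general it suffices to prove
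\begin{equation}\label{eq:two}
|1-w|\,\lambda(w)\le(1+r)\,\lambda(-r)\qquad\text{and}\qquad r\lambda(-r)\le\lambda(-1).
\end{equation}

For the first inequality assume that $w\ne-r$. Let $\zeta\mapsto\zeta^*$ be the reflection in the line through $0$ for which $w^*=-r$. Since $|1-w|<1+r$, the points $w$ and $1$ lie in the same open half-plane $H$ bounded by this line. On $H\setminus\{1\}$ consider
$$d(\zeta)=\log\frac{|1-\zeta|\,\lambda(\zeta)}{|1-\zeta^*|\,\lambda(\zeta^*)}.$$
By (H2), applied at each of the three punctures, $d$ tends to $0$ at $\partial H\cup\{\infty\}$ and to $-\infty$ at $1$. Where $d>0$ we have $\lambda(\zeta)>\lambda(\zeta^*)$, because $|1-\zeta|<|1-\zeta^*|$. At such points $\Delta d=4(\lambda(\zeta)^2-\lambda(\zeta^*)^2)>0$. So $d$ has no positive maximum, and $d(w)\le0$.

The function $|\zeta|\lambda(\zeta)$ is invariant under $\zeta\mapsto1/\zeta$. For the second inequality we may therefore assume that $r<1$. Now let $\zeta^*=r/\bar\zeta$ and
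$$d(\zeta)=\log\frac{|\zeta|\,\lambda(\zeta)}{|\zeta^*|\,\lambda(\zeta^*)},\qquad0<|\zeta|<\sqrt r,\ \zeta\ne r.$$
This is the logarithm of a quotient of two metrics of curvature $-4$, so $\Delta d>0$ where $d>0$. It tends to $0$ at the origin and on $|\zeta|=\sqrt r$, and to $-\infty$ at $\zeta=r$. Hence $d(-r)\le0$, which completes the proof of (\ref{eq:two}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For the lower bound take, as in \cite{HT}, $\Omega=\D$, $z=0$, $D_1=\D\setminus\{e^{-\sigma}\}$ and $D_2=\D\setminus\{-e^{-\sigma}\}$, where $2\sinh\sigma/\sigma=M$. Then $\lambda_{D_1}(0)+\lambda_{D_2}(0)=M$ and
$$\lambda_D(0)\ge\lambda_{\C\setminus\{\pm e^{-\sigma}\}}(0)=me^\sigma.$$
Thus $A(M)\ge m\sigma\sim m\log M$.

For the upper bound, choose a sequence of configurations with $M\to\infty$ whose quotients $Q$ satisfy
$$Q/\log M\to\kappa:=\limsup_{M\to\infty}A(M)/\log M.$$
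We suppress the index. By the lower bound, $Q\to\infty$. In the notation of (\ref{eq:lift}), put $a_j=\lambda_{U_j}(0)\ge1$, so that $Q=\lambda_U(0)/(a_1+a_2)$. Let $\delta_j$ be the distance from $0$ to $K_j\cup Z_1$. We may assume that $\delta:=\delta_1\le\delta_2$, and we put $\sigma=\log(1/\delta)$.

Since $\lambda_U(0)\le1/\delta$, we have $\delta a_j\le1/Q\to0$. In particular $\delta\to0$. Comparing $U_j$ with a once punctured disk gives
\begin{equation}\label{eq:aj}
a_j\ge\frac{1/\delta_j-\delta_j}{2\sigma}\qquad(j=1,2).
\end{equation}
As $a_1\le M$, this shows that $\sigma\le(1+o(1))\log M$.

Pass to a subsequence along which the sets $\delta^{-1}(K_j\cup Z_1)$ converge in the Hausdorff metric of $\hat\C$. The limits contain $\infty$ and miss $\D$. If the $j$th limit contained two finite points, comparison with twice punctured planes would keep $\delta a_j$ away from $0$. So the limits have the form $\{p_j,\infty\}$, where
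$$|p_1|=1,\qquad|p_2|=\lim\delta_2/\delta\in[1,\infty].$$

Every bounded domain containing $0$ whose closure lies in $\C\setminus\{p_1,p_2\}$ is eventually contained in $\delta^{-1}U$. Therefore
$$\limsup\delta\,\lambda_U(0)\le\lambda_{\C\setminus\{p_1,p_2\}}(0),$$
where the right side is $0$ if $p_2\in\{p_1,\infty\}$. On the other hand, (\ref{eq:aj}) gives
$$\liminf\delta\,(a_1+a_2)\log M\ge\frac12\Big(\frac1{|p_1|}+\frac1{|p_2|}\Big).$$
Dividing the first estimate by the second and using Lemma \ref{lem:plane}, we obtain $\kappa\le m$.
\end{proof}

\section{Some questions}\label{sec:questions}

\subsection{}
Theorem \ref{thm:add} is exact, but Theorems \ref{thm:pyth} and \ref{thm:log} are sharp only in limiting regimes. In both regimes the extremal behavior is produced by two punctures.

\begin{problem}
Fix the values $s_1=s_{D_1}(z)>0$ and $s_2=s_{D_2}(z)>0$. Is $\lambda_D(z)/\lambda_\Omega(z)$ largest for $\Omega=\D$, $z=0$, $D_1=\D\setminus\{e^{-s_1}\}$ and $D_2=\D\setminus\{-e^{-s_2}\}$?
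\end{problem}

\subsection{}
Normalize the function in (\ref{eq:Phi}) by $\Phi(0)=0$ and $\Phi'(0)=1$. Theorem \ref{thm:pyth} then provides $\Phi=\ell^{-1}/6$, for which $\Phi(u)/u^2\to1/6$.

\begin{problem}
How large can $\limsup_{u\to\infty}\Phi(u)/u^2$ be for a normalized increasing function $\Phi$ that satisfies (\ref{eq:Phi}) for all domains?
\end{problem}

\end{document}
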